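\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb,mathrsfs}
\usepackage{cite}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\mbR{\mathbb{R}}
\def\bv{\mathbf{v}}
\def\bX{\mathbf{X}}
\def\mcG{\mathcal{G}}
\def\mcO{\mathcal{O}}
\def\mcT{\mathcal{T}}
\def\msN{\mathscr{N}}
\def\Div{{\rm div}}

\begin{document}

\title[A topological characterization of shear flows]{A topological characterization of shear flows in the plane, the half-plane and the strip}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a bounded steady Euler flow in the plane or the half-plane is a parallel shear flow if and only if no regular streamline is closed and, of any three regular streamlines, one separates the other two. The boundary counts as a streamline. The velocity need only belong to $H^1_{\rm loc}$, and the stagnation set is arbitrary. In an infinite strip no boundedness is needed, so the result contains a recent theorem of Gui, Wang, Xu and Yang for $C^1$ flows. The main tool is a local, scale-invariant bound for the total curvature. Boundedness can be replaced by a logarithmic growth condition, or by $\nabla P\in L^q$ for some $q\in[1,2]$. In the plane the exponent $2$ is optimal: we construct a smooth nonshear flow with the above streamline pattern, without stagnation points, and with $\nabla P\in L^q$ for every $q>2$. This also answers a question of Gui, Li, Xie and Xu.
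\end{abstract}

\maketitle

\section{Introduction}

We consider the steady incompressible Euler equations
\begin{equation}\label{Euler}
\bv\cdot\nabla\bv+\nabla P=0,\qquad \Div\,\bv=0\qquad\hbox{in }\Omega,
\end{equation}
for a velocity $\bv=(v_1,v_2)$ and a pressure $P$. The domain $\Omega$ is the plane $\mbR^2$, the half-plane $\mbR^2_+=\mbR\times(0,\infty)$, or the strip $\Omega_\infty=\mbR\times(-1,1)$. We call the components of $\partial\Omega$ \emph{walls}, and impose the slip condition
\begin{equation}\label{SBC}
v_2=0\quad\hbox{on }\partial\Omega.
\end{equation}
A solution is a \emph{shear flow} if $\bv=(v_1(x_2),0)$, after a rotation of coordinates when $\Omega=\mbR^2$. We ask whether the streamlines of a steady flow must be parallel lines as soon as they are arranged like parallel lines in the topological sense.

Hamel and Nadirashvili \cite{HN1,HN2} proved that a $C^2$ flow with $\inf|\bv|>0$ is a shear flow, assuming in the plane and the half-plane that $\bv$ is bounded. The mere absence of stagnation points is not enough, as De Regibus and Ruiz \cite{DR} showed in all three domains. Gui, Xie and Xu \cite{GXX1} characterized bounded shear flows by the set of directions of the velocity. Gui, Li, Xie and Xu \cite{GLXX} extended the Hamel--Nadirashvili theorems for bounded flows to $H^1_{\rm loc}$. They also proved that a flow in $\mbR^2$ or $\mbR^2_+$ without stagnation points is a shear flow if $\nabla P\in L^q$ for some $q\in[1,2]$, and asked whether this remains true for some $q\in(2,\infty)$.

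Purely topological criteria have been obtained in channels. For periodic channels they are due to Drivas and Nualart \cite{DN} and to Gui, Xie and Xu \cite{GXX2}; see \cite{CFZ} for a related result in finite channels. The work closest to ours is that of Gui, Wang, Xu and Yang \cite{GWXY}. They proved that a $C^1$ flow in $\Omega_\infty$ is a shear flow if and only if almost every regular streamline joins the two ends of the strip, and they gave an exponentially growing counterexample in the half-plane. Their proof uses the bounded cross section at each stage. We show that a topological characterization holds in the plane and the half-plane as well, under mild conditions at infinity.

By a \emph{flow} we mean a pair $\bv\in H^1_{\rm loc}(\overline\Omega)$, $P\in W^{1,1}_{\rm loc}(\overline\Omega)$ that satisfies \eqref{Euler} almost everywhere and \eqref{SBC} in the sense of traces. Then
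\[
\bv=\nabla^\perp u:=(-\partial_{x_2}u,\partial_{x_1}u)
\]
for a continuous stream function $u\in H^2_{\rm loc}(\overline\Omega)$, which is constant on each wall. By \cite{BKK} (see Lemma~\ref{lemma_BKK}), there is a null set $\msN\subset\mbR$, containing the values of $u$ on the walls, such that for $r\notin\msN$ the set $u^{-1}(r)$ is a one-dimensional $C^1$ manifold on which $\nabla u\ne0$. Its components are the \emph{regular streamlines}. Each is a Jordan curve or a properly embedded line. As in \cite{GWXY}, a regular streamline is \emph{longitudinal} if $x_1\to-\infty$ at one of its ends and $x_1\to+\infty$ at the other.

We say that a flow is \emph{topologically parallel} if, after enlarging $\msN$ by a null set,
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{T1} no regular streamline is a closed curve;
\item\label{T2} of any three distinct curves chosen among the regular streamlines and the walls, one separates the other two in $\mbR^2$.
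\end{enumerate}
Nothing is assumed about the levels in $\msN$, about the orientation of the streamlines, or about how they fold or spiral. We write $D_R(x)$ for the open disk with center $x$ and radius $R$, and $D_R=D_R(0)$.

Our main result is the following.

\begin{theorem}\label{thm_main}
Let $(\bv,P)$ be a flow in $\Omega\in\{\mbR^2,\mbR^2_+,\Omega_\infty\}$. If $\Omega\neq\Omega_\infty$, assume that either
\begin{equation}\label{cond_v}
\int_{R_0}^\infty\Big(\int_{\Omega\cap\partial D_R}|\bv|^2\,ds\Big)^{-1}dR=\infty\quad\hbox{for every }R_0>0,
\end{equation}
or
\begin{equation}\label{cond_P}
\nabla P\in L^q(\Omega)\quad\hbox{for some }q\in[1,2].
\end{equation}
Then the following statements are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\bv$ is a shear flow.
\item After a rotation of coordinates when $\Omega=\mbR^2$, every component of $u^{-1}(r)$ is longitudinal for almost every $r$.
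\item The flow is topologically parallel.
\end{enumerate}
\end{theorem}

Condition \eqref{cond_v} holds if $\bv$ is bounded, and more generally if $|\bv(x)|^2\le C\log(2+|x|)$. Condition \eqref{cond_P} holds for every shear flow, however fast it grows. Hence the shear flows are exactly the topologically parallel flows with $\nabla P\in L^2$. In the plane, the exponent cannot be raised.

\begin{theorem}\label{thm_example}
There is a smooth flow in $\mbR^2$ which is topologically parallel, has no stagnation point, satisfies $\nabla P\in L^q(\mbR^2)$ for every $q\in(2,\infty]$, and is not a shear flow.
\end{theorem}

In particular, the question of \cite{GLXX} recalled above has a negative answer in the plane. We add three remarks on the scope of Theorem~\ref{thm_main}.

\begin{remark}
For $\Omega=\Omega_\infty$, Theorem~\ref{thm_main} extends the theorem of \cite{GWXY} from $C^1$ to $H^1_{\rm loc}$, so the vorticity may be discontinuous or locally unbounded. The periodic-channel criterion of \cite{GXX2} follows by lifting to the strip.
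\end{remark}

\begin{remark}\label{rem_connected}
Let $\Omega=\mbR^2$, and suppose that almost every level set of $u$ is either empty, or connected and unbounded. Then the flow is topologically parallel, since $u^{-1}(r_2)$ separates $u^{-1}(r_1)$ from $u^{-1}(r_3)$ when $r_1<r_2<r_3$. The flows considered in \cite{HN2} have this property. Taking $P=F(u)-\frac12|\nabla u|^2$, we also obtain a result of De Giorgi type with no monotonicity or stability assumption. If $F\in C^1(\mbR)$ and $u\in C^2(\mbR^2)$ solves $\Delta u=F'(u)$, has bounded gradient, and has level sets as above, then $u$ is one-dimensional.
\end{remark}

\begin{remark}
None of the hypotheses can simply be dropped. Circular flows with $u$ strictly monotone in $|x|$ satisfy \ref{T2}. The bounded flows of \cite{DR} satisfy \ref{T1}. The flow $\bv=(1,x_1)$, $P=-x_2$ in the plane has only longitudinal streamlines, and so does the half-plane flow $u=-x_2\cosh x_1$ of \cite{GWXY}. We do not know the optimal condition on the growth of the velocity: in the plane, the range between $(\log|x|)^{1/2}$ and $|x|$ remains essentially open. Nor do we know whether \eqref{cond_P} is optimal in the half-plane.
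\end{remark}

Like \cite{GWXY}, we work with the total curvature
\[
\mcT(\bv,D)=\int_{D\cap\{\bv\ne0\}}\frac{|v_1\nabla v_2-v_2\nabla v_1|^2}{|\bv|^2}\,dx
=\int_{D\cap\{\bv\ne0\}}|\bv|^2|\nabla\theta|^2\,dx,
\]
which was brought into the subject in \cite{GXX1}. Here $\theta$ is a local angle of $\bv$. Theorem~\ref{thm_main} rests on the following estimate, which requires no condition at infinity and does not involve the vorticity.

\begin{theorem}\label{thm_local}
Let $(\bv,P)$ be a topologically parallel flow in $\mbR^2$. Then, for every $x_0\in\mbR^2$ and almost every $R>0$,
\begin{equation}\label{ineq_local}
\mcT(\bv,D_R(x_0))\le10\int_{\partial D_R(x_0)}|\nabla P|\,ds.
\end{equation}
\end{theorem}

If $\theta$ had a bounded global branch, an inequality of this form would follow from $\Div(|\bv|^2\nabla\theta)=0$, as in the Liouville arguments of \cite{BCN,GG}. Conditions \ref{T1}--\ref{T2} give no such bound. We start instead from the observation of \cite{GLXX} that $\mcT$ is the integral over $t$ of the turning of $\bv$ along the isobars $\{P=t\}$. We compare each isobar with the \emph{same} level of the Bernoulli function
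\[
B=P+\tfrac12|\bv|^2.
\]
The region $\{P<t<B\}$ between the two contains no stagnation point, so the turning along $\{P=t\}$ can be transferred to $\{B=t\}$. The latter set consists of streamlines. As in \cite{GWXY}, the turning of $\bv$ along a streamline is that of its tangent, and can be estimated geometrically. A disk may be crossed by arbitrarily many arcs of $\{B=t\}$. However, by \ref{T2}, each component of $\{B>t\}$ has at most two ends. This allows us to replace the number of these arcs by the number of points of $\{P=t\}$ on the boundary circle.

The paper is organized as follows. Section~\ref{sec_reg} shows that flows without closed streamlines are continuous, and describes the level sets of $P$ and $B$. Theorems~\ref{thm_local}, \ref{thm_main} and \ref{thm_example} are proved in Sections~\ref{sec_local}, \ref{sec_vanish} and \ref{sec_example}, respectively.

\section{Regularity and level sets}\label{sec_reg}

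We use the coarea formula for Sobolev functions \cite{MSZ} and the following Morse--Sard theorem of Bourgain, Korobkov and Kristensen.

\begin{lemma}[\cite{BKK}]\label{lemma_BKK}
Let $w\in W^{2,1}_{\rm loc}(\mbR^2)$, identified with its continuous representative. For almost every $r$, the set $w^{-1}(r)$ is a one-dimensional $C^1$ submanifold, and $w$ is differentiable with nonzero gradient at each of its points.
\end{lemma}

In this section, $(\bv,P)$ is a flow in $\mbR^2$ satisfying \ref{T1}. Let $\omega=\Delta u$ be the vorticity. By \eqref{Euler}, we have $P,B\in W^{1,3/2}_{\rm loc}$ and
\begin{equation}\label{eq_identities}
\nabla B=\omega\nabla u,\qquad
\nabla^\perp P=v_1\nabla v_2-v_2\nabla v_1,\qquad
\Delta P=2\det\nabla\bv.
\end{equation}
The Jacobian of a map in $H^1(\mbR^2;\mbR^2)$ belongs to the Hardy space \cite{CLMS}. The last identity therefore gives $P\in W^{2,1}_{\rm loc}(\mbR^2)$, and in particular $P$ is continuous; see also \cite{GLXX}.

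\begin{lemma}\label{lemma_continuity}
The velocity is continuous, so $u\in C^1(\mbR^2)$. In the open set $\mcO=\{\bv\ne0\}$, the pressure and the local angles $\theta$ of $\bv$ are of class $C^1$, and
\begin{equation}\label{eq_conjugate}
|\bv|^2\nabla\theta=\nabla^\perp P.
\end{equation}
Near each point of $\mcO$, one has $B=F(u)$ with $F$ absolutely continuous.
\end{lemma}

\begin{proof}
First, we prove a maximum principle for $B$. It is a form of Bernoulli's law for Sobolev flows; compare \cite{K}. Let $D$ be a disk such that the trace of $B$ on $\partial D$ is at most $M$. Let $\phi=(B-M)^+$ in $D$ and $\phi=0$ elsewhere. Then $\phi\in W^{1,3/2}(\mbR^2)$ and $\bv\cdot\nabla\phi=0$. Let $\phi_k$ be mollifications converging to $\phi$ in $W^{1,3/2}$ and almost everywhere. For $r\notin\msN$, every component of $u^{-1}(r)$ is unbounded by \ref{T1}, so
\[
\sup_{u^{-1}(r)}|\phi_k|\le g_k(r):=\int_{u^{-1}(r)}|\partial_s\phi_k|\,ds.
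\]
Since $\bv\in L^3_{\rm loc}$, the coarea formula gives
\[
\int_\mbR g_k\,dr=\int_{\mbR^2}|\bv\cdot\nabla\phi_k|\,dx\longrightarrow0.
\]
Along a subsequence, $g_k(r)\to0$ for almost every $r$. As $\nabla u=0$ almost everywhere on the preimage of a null set, it follows that $\phi=0$ almost everywhere in $\{\bv\ne0\}$. Hence $\nabla\phi=\mathbf 1_{\{\phi>0\}}\,\omega\nabla u=0$, and $B\le M$ in $D$. The same argument applies to $-B$.

Next, we prove continuity. Fix $x\in\mbR^2$. For almost every $\rho$, the function $B$ is absolutely continuous on $\partial D_\rho(x)$, hence bounded in $D_\rho(x)$. Thus $|\bv|^2=2(B-P)$ is locally bounded, and $B\in H^1_{\rm loc}$. Moreover,
\[
\Big(\operatorname*{ess\,osc}_{D_\rho(x)}B\Big)^2\le2\pi\rho\int_{\partial D_\rho(x)}|\nabla B|^2\,ds\quad\hbox{for almost every }\rho.
\]
Dividing by $\rho$ and integrating, we see that the left side, which is monotone in $\rho$, tends to zero as $\rho\to0$. So $B$ and $|\bv|$ have continuous representatives.

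On each disk compactly contained in $\{|\bv|>0\}$, the circle-valued $H^1$ map $\bv/|\bv|$ has a lifting $\theta\in H^1$ (see \cite{BM}), and \eqref{eq_conjugate} follows from \eqref{eq_identities}. Therefore
\begin{equation}\label{eq_elliptic}
\Div(|\bv|^2\nabla\theta)=0,\qquad\Div(|\bv|^{-2}\nabla P)=0.
\end{equation}
By De Giorgi's theorem, $\theta$ and $P$ are locally H\"older continuous there. In particular, $\bv$ is continuous in $\mbR^2$.

Finally, $u$ is a $C^1$ coordinate near each point of $\mcO$. So $\bv\cdot\nabla B=0$ gives $B=F(u)$ locally, with $F\in H^1\subset C^{1/2}$. The coefficients in \eqref{eq_elliptic} are then locally H\"older continuous in $\mcO$, and Schauder theory gives $\theta,P\in C^1$.
\end{proof}

Thus $d\theta$ is a well-defined, continuous, closed one-form on $\mcO$, and $B$ is constant on each regular streamline. Since $u$ is an open map on $\mcO$, the union of the regular streamlines is dense in $\mcO$.

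\begin{lemma}\label{lemma_levels}
Let $D$ be a disk. Almost every $t\in\mbR$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The sets $\{P=t\}$ and $\{B=t\}$ are contained in $\mcO$.
\item $\nabla P\ne0$ on $\{P=t\}$, and this set is transversal to $\partial D$.
\item The set $\{B=t\}$ is a locally finite union of regular streamlines transversal to $\partial D$, and $B-t$ changes sign across each of them.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that $B(u^{-1}(E))$ is null for every null set $E\subset\mbR$. The function $B$ is constant on each of the countably many components of $\mbR^2\setminus\overline\mcO$, so only points of $\overline\mcO$ matter. Choose an arbitrarily large circle $C$ on which $B$ is absolutely continuous and $\partial_sB=\omega\,\partial_su$ almost everywhere. Both derivatives vanish almost everywhere on $C\cap u^{-1}(E)$, so $B(C\cap u^{-1}(E))$ is null. A point $z\in\overline\mcO$ inside $C$ is a limit of points on regular streamlines, and these streamlines meet $C$ by \ref{T1}. By compactness, there is $y\in C$ with $u(y)=u(z)$ and $B(y)=B(z)$. The claim follows.

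Let $E$ be the union of $\msN$ and the critical values of $u|_{\partial D}$, and take $t\notin B(u^{-1}(E))$. Then every point of $\{B=t\}$ lies on a regular streamline transversal to $\partial D$. Since $P=B$ outside $\mcO$, this gives (i). Part (ii) follows from Lemma~\ref{lemma_BKK} and the one-dimensional Sard theorem on $\partial D\cap\mcO$.

For (iii), cover $\mcO$ by countably many neighborhoods in which $B=F(u)$. For almost every $t$, each of these absolutely continuous functions $F$ has a nonzero derivative at every point of $F^{-1}(t)$. These points are then isolated, and $F-t$ changes sign at each of them.
\end{proof}

\section{A local bound for the total curvature}\label{sec_local}

Throughout this section, $(\bv,P)$ is a topologically parallel flow in $\mbR^2$. We first show that the stagnation set carries no index.

\begin{lemma}\label{lemma_index}
One has $\oint_Cd\theta=0$ for every closed piecewise $C^1$ curve $C\subset\mcO$.
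\end{lemma}

\begin{proof}
By Lemma~\ref{lemma_continuity}, the field $\nabla u/|\nabla u|$ is of class $C^1$ in $\mcO$. We call its integral arcs \emph{transversals}. The function $u$ is strictly monotone on a transversal, so a transversal meets each regular streamline at most once. Near each point of $\mcO$ there are $C^1$ coordinates whose coordinate lines are level curves of $u$ and transversals. Since regular streamlines are dense, $C$ is homotopic in $\mcO$ to a closed path made of finitely many transversals and arcs of regular streamlines, with all vertices on regular streamlines. We may assume that $C$ is such a path.

Let $\mcG$ be the finite set of regular streamlines through the vertices. Subdivide the transversals of $C$ into \emph{pieces}, each of which joins two members of $\mcG$ and meets no member in between. Fix a continuous branch $\theta_\Gamma$ of the angle on each $\Gamma\in\mcG$. For a piece $\sigma$ running from $p\in\Gamma$ to $p'\in\Gamma'$, set
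\[
c(\sigma)=\int_\sigma d\theta+\theta_\Gamma(p)-\theta_{\Gamma'}(p').
\]
Reversing $\sigma$ changes the sign of $c(\sigma)$, and $\oint_Cd\theta$ is the sum of $c(\sigma)$ over the pieces of $C$.

We claim that $c(\sigma)$ depends only on $(\Gamma,\Gamma')$. Let $\tilde\sigma$ be another piece, oriented from $\Gamma$ to $\Gamma'$. If the two meet, they are parts of one integral curve with the same range of $u$, so they coincide. Otherwise they form, with an arc of $\Gamma$ and an arc of $\Gamma'$, a Jordan curve $Q$ whose sides meet orthogonally. The four rays that make up $(\Gamma\cup\Gamma')\setminus Q$ are unbounded, so they lie outside $Q$. Hence every interior angle of $Q$ equals $\pi/2$. Along each side, $\bv$ makes a constant angle with the tangent. By the theorem of turning tangents,
\[
\pm\big(c(\sigma)-c(\tilde\sigma)\big)=\oint_Qd\theta=2\pi-4\cdot\frac\pi2=0.
\]

Now consider the graph with vertex set $\mcG$ in which two streamlines are adjacent when some piece joins them. If $\Gamma$ had two distinct neighbors on the same side, none of these three curves would separate the other two, contrary to \ref{T2}. A cycle through $\Gamma$ would therefore connect the two sides of $\Gamma$ without meeting $\Gamma$, which is impossible. So the graph has no cycle, and the closed walk defined by $C$ runs through each edge equally often in both directions. The terms $c(\sigma)$ cancel.
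\end{proof}

Let $t$ be as in Lemma~\ref{lemma_levels}. Orient $\{P=t\}$ as the boundary of $\{P<t\}$, that is, by the vector $\nabla^\perp P$. By \eqref{eq_conjugate},
\begin{equation}\label{eq_monotone}
\partial_s\theta=|\nabla\theta|>0\quad\hbox{on }\{P=t\}.
\end{equation}
Lemma~\ref{lemma_index} then shows that $\{P=t\}$ has no closed component. The next proposition is the key step.

\begin{prop}\label{prop_level}
Let $D$ be a disk, let $t$ be as in Lemma~\ref{lemma_levels}, and let $N(t)$ be the number of points of $\{P=t\}\cap\partial D$. Then
\begin{equation}\label{ineq_level}
\int_{\{P=t\}\cap D}|\nabla\theta|\,ds\le3\pi N(t)+\int_{\partial D\cap\{P<t<B\}}|\nabla\theta|\,ds.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $\{P=t\}$ meets $D$. Each component of $\{P=t\}\cap\overline D$ is an arc with two endpoints on $\partial D$, so $N(t)\ge2$. By Lemma~\ref{lemma_levels}(i), we have $B>t$ on $\{P=t\}$, $P<t$ on $\{B=t\}$, and
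\begin{equation}\label{eq_between}
\{P\le t\le B\}\subset\mcO.
\end{equation}
If $B>t$ in all of $\overline D$, then \eqref{ineq_level} follows from \eqref{eq_monotone} and Stokes' theorem for $d\theta$ on $\overline D\cap\{P\le t\}$.

Otherwise, by \ref{T1} and Lemma~\ref{lemma_levels}(iii), the set $\{B=t\}\cap\overline D$ consists of finitely many disjoint streamline arcs with endpoints on $\partial D$. The components of $\{B\ge t\}\cap\overline D$ are closed topological disks. Let $\Sigma$ be one of them that meets $\{P=t\}$. Its boundary consists alternately of streamline arcs and of arcs $A_1,\dots,A_m$ of $\partial D$. Let $j$ be the number of the $A_i$ that meet $\{P=t\}$, and let $N_\Sigma$ be the number of points of $\{P=t\}\cap\partial D\cap\Sigma$. Since $P<t$ at both endpoints of each $A_i$ and the crossings are transversal,
\begin{equation}\label{ineq_count}
2\le2j\le N_\Sigma.
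\end{equation}
On the other $m-j$ arcs, $P<t$.

\emph{Step 1: enlarging $\Sigma$.} Let $S$ be the component of $\{B>t\}$ in $\mbR^2$ that contains the interior of $\Sigma$. Its boundary is a nonempty union of regular streamlines. None of them separates two others, because $S$ is connected. By \ref{T2}, there are at most two. By the Schoenflies theorem, $\overline S$ is homeomorphic to a closed half-plane or a closed strip.

Each $A_i$ is a cross-cut of $\overline S$ and divides it into two parts. Let $E_i$ be the closure of the part that does not meet the interior of $\Sigma$. The sets $E_i\setminus A_i$ are the components of $\overline S\setminus\Sigma$. Since $\Sigma$ is compact and $\overline S$ has at most two ends, at most two of the $E_i$ are unbounded. A bounded $E_i$ is a closed topological disk, bounded by $A_i$ and an arc of $\partial S$.

Let $\widehat\Sigma$ be the union of $\Sigma$ and all those bounded $E_i$ for which $P<t$ on $A_i$. Then $\widehat\Sigma\subset\overline S$ is a closed topological disk. Its boundary consists alternately of arcs of $\partial S$ and of the remaining arcs $A_i$. If $k$ is the number of remaining arcs, then
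\begin{equation}\label{ineq_k}
k\le j+2.
\end{equation}

\emph{Step 2: the turning along $\partial S$.} Orient $\partial\widehat\Sigma$ positively. It has $2k$ corners, with exterior angles in $(0,\pi)$. Along the circular arcs, its tangent turns by at most the total angular length $\alpha_\Sigma$ of $\Sigma\cap\partial D$. Along $\partial S$ the unit tangent is $\pm\bv/|\bv|$, so its turning is given by $d\theta$. The theorem of turning tangents yields
\[
\int_{\partial\widehat\Sigma\cap\partial S}d\theta\ge2\pi-2\pi k-\alpha_\Sigma.
\]
By \eqref{ineq_count} and \eqref{ineq_k}, we have $k-1\le j+1\le N_\Sigma$. Hence
\begin{equation}\label{ineq_turning}
-\int_{\partial\widehat\Sigma\cap\partial S}d\theta\le2\pi N_\Sigma+\alpha_\Sigma.
\end{equation}

\emph{Step 3: transfer to the isobar.} By \eqref{eq_between}, the compact set $\widehat\Sigma\cap\{P\le t\}$ lies in $\mcO$. Its boundary is piecewise $C^1$. It consists of $\partial\widehat\Sigma\cap\partial S$, of $\{P=t\}\cap\widehat\Sigma$, and of the parts of the remaining arcs $A_i$ on which $P<t$. The integral of $d\theta$ over this boundary vanishes. Using \eqref{eq_monotone} and \eqref{ineq_turning}, we obtain
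\[
\int_{\{P=t\}\cap\Sigma}|\nabla\theta|\,ds
\le\int_{\{P=t\}\cap\widehat\Sigma}d\theta
\le2\pi N_\Sigma+\alpha_\Sigma+\int_{\Sigma\cap\partial D\cap\{P<t\}}|\nabla\theta|\,ds.
\]
The first and last expressions involve only $\Sigma$, and the sets $\Sigma$ are disjoint. Summing over them and using $\sum\alpha_\Sigma\le2\pi\le\pi N(t)$ gives \eqref{ineq_level}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_local}]
We integrate \eqref{ineq_level} in $t$, with $D=D_R(x_0)$. By the coarea formula and \eqref{eq_conjugate}, the left side gives
\[
\int_{D\cap\mcO}|\nabla\theta||\nabla P|\,dx=\mcT(\bv,D).
\]
By the area formula and Lemma~\ref{lemma_levels}(i), $\int_\mbR N(t)\,dt\le\int_{\partial D\cap\mcO}|\nabla P|\,ds$. By Fubini's theorem, the last term of \eqref{ineq_level} gives
\[
\int_{\partial D\cap\mcO}(B-P)|\nabla\theta|\,ds=\frac12\int_{\partial D\cap\mcO}|\nabla P|\,ds.
\]
Since $3\pi+\frac12<10$, this proves \eqref{ineq_local}.
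\end{proof}

From now on we set $\nabla\theta=0$ outside $\mcO$, so that $|\nabla P|=|\bv|^2|\nabla\theta|$ almost everywhere. Let $\eta\ge0$ be a compactly supported, Lipschitz, nonincreasing function of $|x-x_0|$. Multiplying \eqref{ineq_local} by $-(\eta^2)'(R)$ and integrating in $R$ gives $\int\eta^2|\bv|^2|\nabla\theta|^2\le20\int\eta|\nabla\eta||\nabla P|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{ineq_Caccioppoli}
\int_{\mbR^2}\eta^2|\bv|^2|\nabla\theta|^2\,dx\le400\int_{\mbR^2}|\bv|^2|\nabla\eta|^2\,dx.
\end{equation}

\section{Vanishing of the total curvature}\label{sec_vanish}

We shall use the following elementary fact.
\begin{itemize}
\item[($*$)] If each of three disjoint properly embedded lines separates the same two points, then one of the lines separates the other two.
\end{itemize}
Indeed, the sides of the three lines that contain the first point are nested, and the middle line separates the other two.

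As in \cite{GLXX}, a flow in $\mbR^2_+$ or $\Omega_\infty$ extends to a flow in $\mbR^2$ by reflection across the walls, repeated in the case of the strip. Here $v_1$ and $P$ are extended evenly and $v_2$ oddly. The extended velocity belongs to $H^1_{\rm loc}$ by \eqref{SBC}.

\begin{lemma}\label{lemma_reflection}
The extension of a topologically parallel flow is topologically parallel.
\end{lemma}

\begin{proof}
Outside a null set of levels, the streamlines of the extension are the original regular streamlines and their mirror images. So \ref{T1} holds.

In the strip, \ref{T2} applied to the two walls and a regular streamline shows that the streamline separates the walls. Any three regular streamlines of the extension therefore separate $(0,T)$ from $(0,-T)$ for large $T$, and ($*$) applies.

In the half-plane, it suffices by symmetry to consider two streamlines above the wall and one below. By \ref{T2}, one of the first two separates the other from the wall, hence from the whole lower half-plane.
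\end{proof}

The next lemma explains why no condition at infinity is needed in the strip. Its first step follows \cite[Lemma~2.1]{GWXY}, with $B$ in place of the vorticity, which may now be unbounded.

\begin{lemma}\label{lemma_strip}
The extension of a topologically parallel flow in $\Omega_\infty$ satisfies
\[
\sup_{x_0\in\mbR^2}\int_{D_1(x_0)}|\bv|^2\,dx<\infty.
\]
In particular, it satisfies \eqref{cond_v} with $\Omega=\mbR^2$.
\end{lemma}

\begin{proof}
Every regular streamline in $\Omega_\infty$ separates the walls, so it meets the segment $\{0\}\times[-1,1]$. The continuous functions $u$ and $B$ are constant on regular streamlines, hence bounded on $\overline\mcO\cap\Omega_\infty$. They are locally constant on the rest of the strip, so they are bounded in $\Omega_\infty$. After adding a constant to $P$, we may assume that $0\le B\le M$ in $\mbR^2$, and that the oscillation of $u$ on every disk of radius $2$ is at most $M$. Below, $C$ depends only on $M$.

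Let $G=\sqrt{-P}-1$ where $P<-1$, and $G=0$ elsewhere. Since $P=B\ge0$ outside $\mcO$, the support of $G$ lies in $\mcO$, and $\bX=G\,\nabla u/|\nabla u|$ is locally Lipschitz in $\mbR^2$. Where $P<-1$, we have $2|P|\le|\bv|^2\le2(M+1)|P|$. Together with \eqref{eq_conjugate}, this gives
\[
|\bX|\le|\bv|,\qquad|\Div\,\bX|\le C|\bv||\nabla\theta|,\qquad|\bv|^2\le C(1+\bX\cdot\nabla u).
\]
For the last inequality, note that $|\bv|^2\le2M+8$ if $P\ge-4$, while $G\ge\frac12\sqrt{|P|}$ if $P<-4$.

Let $\zeta=\min\{1,(2-|x-x_0|)^+\}$ and $I=\int\zeta^2|\bv|^2\,dx$. Integrating by parts and applying \eqref{ineq_Caccioppoli} with $\eta=\zeta^2$, we find
\begin{align*}
I&\le C+C\Big|\int(u-u(x_0))\,\Div(\zeta^2\bX)\,dx\Big|\\
&\le C+C\int\big(\zeta^2|\bv||\nabla\theta|+\zeta|\bv|\big)\,dx\le C+C\sqrt I.
\end{align*}
Hence $I\le C$. It follows that $\int_{D_R}|\bv|^2\le CR^2$ for $R\ge1$. By the Cauchy--Schwarz inequality, each interval $(R,2R)$ then contributes at least a fixed positive amount to the integral in \eqref{cond_v}.
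\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Clearly (i) implies (ii). A longitudinal curve, and likewise a wall, separates $(0,T)$ from $(0,-T)$ for all large $T$. So (ii) implies (iii) by ($*$).

Assume (iii). Conditions \eqref{cond_v} and \eqref{cond_P} pass from a half-plane flow to its extension. By Lemmas~\ref{lemma_reflection} and \ref{lemma_strip}, we may thus work in $\mbR^2$ under one of these conditions. The function $T(R)=\mcT(\bv,D_R)$ is nondecreasing and locally absolutely continuous. We claim that it vanishes.

Suppose that \eqref{cond_v} holds, and let $m(R)=\int_{\partial D_R}|\bv|^2\,ds$. By \eqref{ineq_local} and the Cauchy--Schwarz inequality,
\[
T(R)^2\le100\,m(R)\,T'(R)\quad\hbox{for almost every }R.
\]
If $T(R_0)>0$, this gives $\int_{R_0}^\infty m(R)^{-1}dR\le100/T(R_0)$, a contradiction.

Suppose that \eqref{cond_P} holds. By \eqref{ineq_local} and H\"older's inequality,
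\[
T(R_0)^qR^{1-q}\le C\int_{\partial D_R}|\nabla P|^q\,ds\quad\hbox{for almost every }R>R_0.
\]
The right side is integrable at infinity and $R^{1-q}$ is not. So $T(R_0)=0$.

Hence $\theta$ and $P$ are locally constant in $\mcO$. Let $x\in\mcO$. As long as the line $x+\mbR\bv(x)$ stays in $\mcO$, it is tangent to $\bv$, so $B$, and with it $\bv$, is constant along it. By continuity, the line never leaves $\mcO$. Two such lines cannot cross, so they are all parallel, and $\bv$ vanishes outside their union. Thus $\bv$ is a shear flow. If there is a wall, the lines are horizontal by \eqref{SBC}.
\end{proof}

\section{Sharpness of the pressure condition}\label{sec_example}

We prove Theorem~\ref{thm_example} by constructing an entire solution of
\begin{equation}\label{eq_semilinear}
\Delta u=f_\lambda(u):=1-e^{-u}+\lambda\chi(u)
\end{equation}
that increases in $x_2$ and differs from the Couette stream function $x_1^2/2$ by at most a logarithm. Here $\chi$ is a bump function. Monotone solutions of semilinear equations were used to build nonshear flows in \cite{DR}. We use the sliding method \cite{BN1} in large squares, and select $\lambda$ by a normalization at the origin, as is done for the speed of a traveling front in \cite{BN2}.

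We begin with the barriers. Let $J=\{0\}\times(-\infty,0]$ and
\[
\xi(x)=\operatorname{Re}\sqrt{x_2+ix_1}=\sqrt{(|x|+x_2)/2}.
\]
Off $J$, the function $\xi$ is harmonic and $|\nabla\xi|^2=1/(4|x|)$. Fix a smooth $\zeta:\mbR\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For $\delta\in(0,1)$, put
\[
b=4\log(1+\xi)-\delta\zeta(x_2)e^{-|x_1|}.
\]
Then $b\ge-1$, and $b$ is continuous in $\mbR^2$ and smooth off $J$.

\begin{lemma}\label{lemma_barrier}
There are $\delta\in(0,1)$ and $a_0\ge2$ such that, for all $\alpha\ge a_0$ and $\varepsilon\ge0$, the function $W_{\alpha,\varepsilon}=x_1^2/2+\alpha+b+\varepsilon\xi$ satisfies
\[
\Delta W_{\alpha,\varepsilon}\le1-e^{-W_{\alpha,\varepsilon}}\quad\hbox{in }\mbR^2\setminus J.
\]
\end{lemma}

\begin{proof}
Off $J$, we have
\[
-\Delta b=\frac1{|x|(1+\xi)^2}+\delta(\zeta+\zeta'')e^{-|x_1|}.
\]
For $x_2\le-1$, this is at least $\delta e^{-|x_1|}$. For $x_2\ge-1$, the second term vanishes unless $x_2\le0$, so its absolute value is at most half the first term if $\delta$ is small. In this region we also have $|x|\le1+2\xi^2\le2(1+\xi)^2$. In both cases,
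\[
-\Delta b\ge c\,e^{-x_1^2/2}(1+\xi)^{-4}\ge c\,e^{-x_1^2/2-b-1}
\]
for some $c>0$. It remains to take $a_0$ large.
\end{proof}

Let $\kappa:\mbR^2\to[0,1]$ be smooth with bounded derivatives, equal to $0$ within distance $\frac12$ of $J$ and to $1$ outside $\Pi=\{\operatorname{dist}(\cdot,J)\le1\}$. Set
\[
W=x_1^2/2+a_0+\kappa\,(b+\xi).
\]
This function is smooth, and $W$ and $\Delta W$ are bounded on $\Pi$. Choose $a$ and $\lambda_1>0$ such that $1\le W\le a-1$ and $\Delta W\le\lambda_1$ on $\Pi$. Fix $\chi\in C_c^\infty((0,a))$ with $0\le\chi\le1$ and $\chi=1$ on $[1,a-1]$. This defines $f_\lambda$ in \eqref{eq_semilinear}. By Lemma~\ref{lemma_barrier},
\begin{equation}\label{ineq_W}
\Delta W\le f_{\lambda_1}(W)\ \hbox{ in }\mbR^2,\qquad W(0)=a_0<a.
\end{equation}

We also need two barriers depending only on $x_1$. Let $\Lambda=1+\lambda_1$ and $L=\sqrt{2\Lambda a}$, and define
\[
\underline u=\begin{cases}
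\frac\Lambda2\big[(|x_1|-L+L/\Lambda)^+\big]^2,&|x_1|\le L,\\[1mm]
a+\frac12(x_1^2-L^2),&|x_1|\ge L,
\end{cases}
\]
\[
\overline u_n=\frac{x_1^2}2+2\log n-\frac1n\sqrt{1+x_1^2}.
\]
The function $\underline u$ is nonnegative and of class $C^{1,1}$, and $-L^2/2\le\underline u-x_1^2/2\le0$. Its second derivative equals $0$, $\Lambda$ and $1$ on the sets where $\underline u=0$, $0<\underline u<a$ and $\underline u>a$, respectively. Hence $\underline u''\ge f_\lambda(\underline u)$ for all $\lambda\in[0,\lambda_1]$. For large $n$ and $|x_1|\le n$, we have $\underline u<\overline u_n$ and
\[
\overline u_n''=1-\tfrac1n(1+x_1^2)^{-3/2}\le1-e^{-\overline u_n}\le f_\lambda(\overline u_n).
\]

\begin{lemma}\label{lemma_existence}
For some $\lambda\in[0,\lambda_1]$, equation \eqref{eq_semilinear} has a smooth solution $u\ge\underline u$ in $\mbR^2$ which is even in $x_1$, nondecreasing in $x_2$, and satisfies $u(0)=a$ and
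\begin{equation}\label{ineq_log}
-C\le h:=u-x_1^2/2\le C\log(2+|x|).
\end{equation}
\end{lemma}

\begin{proof}
Let $n$ be large, $Q_n=(-n,n)^2$ and $\lambda\in[0,\lambda_1]$. Monotone iteration starting from $\underline u$ gives a solution $u_{n,\lambda}\in C(\overline{Q_n})$ of \eqref{eq_semilinear} in $Q_n$ with
\begin{equation}\label{eq_box}
\underline u\le u_{n,\lambda}\le\overline u_n\ \hbox{ in }Q_n,\qquad
u_{n,\lambda}=\underline u+\frac{x_2+n}{2n}(\overline u_n-\underline u)\ \hbox{ on }\partial Q_n.
\end{equation}
It lies below every supersolution that dominates $\underline u$ and the boundary data.

Let $w,\tilde w$ be two solutions satisfying \eqref{eq_box}. By the strong maximum principle, both lie strictly between $\underline u$ and $\overline u_n$ in $Q_n$. Let $s_0\ge0$ be the least number such that, for all $s\in[s_0,2n]$,
\[
w(x_1,x_2)\le\tilde w(x_1,x_2+s)\quad\hbox{on }[-n,n]\times[-n,n-s].
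\]
Then $s_0<2n$. If $s_0>0$, equality holds at some point for $s=s_0$, while the inequality is strict on the boundary of the rectangle. This contradicts the strong maximum principle, so $s_0=0$. It follows that $u_{n,\lambda}$ is unique and nondecreasing in $x_2$. By uniqueness and compactness, it is even in $x_1$ and continuous in $\lambda$.

The boundary data are at most $x_1^2/2$ on the bottom side of $Q_n$. On the other three sides they are at most $x_1^2/2+2\log n$, and there $\xi\ge c\sqrt n$. So for large $n$ they lie below both $W$ and $W_n:=W_{a+1,\,n^{-1/4}}$. In particular, \eqref{ineq_W} gives $u_{n,\lambda_1}(0)<a$. We claim that
\begin{equation}\label{ineq_upper}
u_{n,\lambda}(0)\le a\quad\Longrightarrow\quad u_{n,\lambda}\le W_n\ \hbox{ in }Q_n.
\end{equation}
Indeed, $W_n\ge a$ everywhere, and $u_{n,\lambda}\le a$ on $J\cap Q_n$ by monotonicity. A positive maximum of $u_{n,\lambda}-W_n$ would thus be attained in $Q_n\setminus J$, at a point where $u_{n,\lambda}>a$. At that point,
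\[
\Delta u_{n,\lambda}=1-e^{-u_{n,\lambda}}>1-e^{-W_n}\ge\Delta W_n,
\]
which is impossible.

Suppose that $u_{n,0}(0)\le a$ for infinitely many $n$. By \eqref{ineq_upper} and elliptic estimates, a subsequence converges to an entire solution $w\ge\underline u$ of $\Delta w=1-e^{-w}$. Then $w-x_1^2/2$ is strictly superharmonic and bounded below in $\mbR^2$, which is impossible. Hence $u_{n,0}(0)>a$ for large $n$, and there is $\mu_n\in(0,\lambda_1)$ with $u_{n,\mu_n}(0)=a$. By \eqref{ineq_upper}, a subsequence of $(\mu_n,u_{n,\mu_n})$ converges to a pair $(\lambda,u)$ with the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_example}]
Let $u$ and $f=f_\lambda$ be given by Lemma~\ref{lemma_existence}, and let $F'=f$. Then $\bv=\nabla^\perp u$ and $P=F(u)-\frac12|\nabla u|^2$ form a smooth solution of \eqref{Euler}.

First, we determine the streamlines. Since $u\ge0$ and $\Delta u$ is bounded, Harnack's inequality leaves two possibilities as $x_2\to+\infty$. Either $u\to+\infty$ locally uniformly in $x_1$, or $u$ converges to an even solution $U\ge\underline u$ of $U''=f(U)$ with $U(0)\ge a$. On $[a,\infty)$ we have $0<f<1$. In the second case, therefore, $U\ge a$, and $U-x_1^2/2$ is strictly concave and bounded below on $\mbR$, which is impossible. So $u\to+\infty$.

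The function $\psi=\partial_{x_2}u\ge0$ solves $\Delta\psi=f'(u)\psi$ and is not identically zero. Hence $\psi>0$, and there is no stagnation point. By \eqref{ineq_log}, $u$ could be one-dimensional only by being a function of $x_1$. So $\bv$ is not a shear flow.

As $x_2\to-\infty$, $u$ decreases to an even solution $U_-\ge\underline u$ of $U_-''=f(U_-)$. If $U_-'$ vanished at a point other than $0$, then $U_-$ would be periodic, hence bounded. So $U_-$ is strictly increasing in $|x_1|$. Each nonempty level set $u^{-1}(r)$ is thus a graph over the open interval $\{U_-<r\}$, and is connected and unbounded. By Remark~\ref{rem_connected}, the flow is topologically parallel.

Next, we estimate $\psi$. Let $\rho=1+|x_1|+x_2^+$ and $\ell=\log(1+\rho)$. By \eqref{ineq_log} and monotonicity in $x_2$, we have $|h|\le C\ell$ in $D_\rho(x)$. Moreover, $\Delta h=f(u)-1$ is bounded and $|f'(u)|\le Ce^{-x_1^2/2}$. Interior estimates on unit disks, applied to $h$ and then to $\nabla h$, give
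\begin{equation}\label{ineq_derivatives}
|\nabla h|+|\nabla^2h|\le C\ell.
\end{equation}
The set $\{u<a\}$ is contained in a half-strip $\{|x_1|\le C,\ x_2\le C\}$. Outside it, $f'(u)>0$ and $\psi$ is subharmonic. For large $\rho$, the disk $D=D_{\rho/6}(x)$ misses this half-strip, so
\begin{equation}\label{ineq_psi}
\psi(x)\le\frac1{|D|}\int_D\partial_{x_2}h\,dy\le\frac{C\ell}\rho.
\end{equation}
For bounded $\rho$, the bound $\psi\le C\ell/\rho$ follows from \eqref{ineq_derivatives}.

Finally, we estimate the pressure. On the disk with center $x$ and radius $(1+|x_1|)/2$, we have $|f'(u)|\le C(1+|x_1|)^{-2}$. Harnack's inequality and the gradient estimate, rescaled to this disk, give $|\nabla\psi|\le C\psi/(1+|x_1|)$ at $x$. By \eqref{eq_identities}, \eqref{ineq_derivatives} and \eqref{ineq_psi},
\[
|\nabla P|\le\psi\,|\nabla\partial_{x_1}u|+|\partial_{x_1}u|\,|\nabla\psi|\le C\ell\psi\le\frac{C\ell^2}\rho.
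\]
Thus $\nabla P$ is bounded, and it belongs to $L^q(\{x_2>0\})$ for every $q>2$. For $x_2\le0$, the quantities $\rho$ and $\ell$ depend only on $x_1$, and $\int_{-\infty}^0\psi\,dx_2\le C\ell$ by \eqref{ineq_log}. Therefore
\[
\int_{-\infty}^0|\nabla P|^q\,dx_2\le C\ell^q\Big(\frac\ell\rho\Big)^{q-1}\int_{-\infty}^0\psi\,dx_2\le\frac{C\log^{2q}(2+|x_1|)}{(1+|x_1|)^{q-1}}.
\]
The right side is integrable in $x_1$ for every $q>2$. This completes the proof.
\end{proof}

\end{document}
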